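\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BI}{\mathbf{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cyc}{\mathrm{cyc}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
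\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Monodromy and generic non-vanishing of adjoint $\CL$-invariants in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On the eigenvariety of a definite unitary group we consider the matrix of derivatives of the Frobenius eigenvalues with respect to the weights. We show that its generic rank on an irreducible component is at least the rank of the monodromy operator at any regular non-critical classical point of that component with irreducible Galois representation. In particular its determinant, the adjoint $\CL$-invariant, is generically non-zero on every component through a non-critical Steinberg point. This holds in any rank and slope, and requires no non-vanishing of Fontaine-Mazur $\CL$-invariants.
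\end{abstract}

\section{Introduction}

The exceptional zero formula of Mazur, Tate and Teitelbaum \cite{MTT}, proved by Greenberg and Stevens \cite{GS}, determines an order of vanishing only when its $\CL$-invariant is non-zero. Greenberg \cite{Gr} attached $\CL$-invariants to ordinary motives and predicted that they never vanish. Benois \cite{Ben} extended the definition to the non-ordinary case. For elliptic curves over $\BQ$ the non-vanishing at a split multiplicative prime follows from the transcendence of the Tate period \cite{BDGP}.

For the adjoint representation of an ordinary Hilbert modular form, Hida \cite{Hida04,Hida09} expressed Greenberg's invariant as the Jacobian determinant of the logarithms of the $U_\fp$-eigenvalues with respect to the weights. The generic form of Greenberg's prediction is therefore that \emph{the Frobenius eigenvalues of a $p$-adic family vary independently}. For $\GL_2$ over $\BQ$ there is one eigenvalue, and it is non-constant because its complex absolute value grows with the weight. With several eigenvalues this argument does not reach the determinant.

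We study the question for a definite unitary group in $n$ variables that is split at all places $\fp\mid p$. Let $X$ be its eigenvariety and $\delta_{\fp,1},\dots,\delta_{\fp,n}$ the triangulation parameters on $X$. Let $\CJ$ be the set of pairs $(\fp,i)$ with $1\le i\le n-1$, and put
$$a_{\fp,i}=\delta_{\fp,i}(p)/\delta_{\fp,i+1}(p).$$
Let $\partial_{\fp,i}$ be the vector field on weight space that raises all Hodge-Tate weights of $\delta_{\fp,i+1},\dots,\delta_{\fp,n}$ at unit speed and fixes the other weights. On the dense open subset of $X$ that is \'etale over weight space we form
\begin{equation}\label{eq:jac}
\mathbf{L}=\Big(\frac{\partial_{j'}a_j}{a_j}\Big)_{j,j'\in\CJ}.
\end{equation}
In view of Hida's formula we call $\det\mathbf{L}$ the \emph{adjoint $\CL$-invariant}. This is the only definition of it that we use.

Colmez \cite{Cz} and Zhang \cite{Zhang} in rank two, and Xie \cite{Xie} in general, computed some rows of $\mathbf{L}$ at semistable points. See also \cite{Ding,GR,BGW}, where such formulas are used to compare $\CL$-invariants. The following is a special case of \cite[Theorem 1.2]{Xie}.

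\begin{thm}[\cite{Xie}]\label{thm:xie}
Let $x$ be a non-critical classical point that is Steinberg at every $\fp\mid p$, and suppose that $X$ is \'etale over weight space at $x$. Then $\mathbf{L}(x)$ is diagonal. Its $(\fp,i)$-th diagonal entry is a non-zero rational multiple of the sum of the components of the Fontaine-Mazur invariant $\vec{\CL}_{i,i+1}$ at $\fp$.
\end{thm}

So $\det\mathbf{L}$ is generically non-zero near $x$, provided that these sums are non-zero. Together with \cite{BDGP} this applies to points coming from elliptic curves at primes of degree one, as in \cite{Hida09}. For general $x$ the proviso is itself a case of Greenberg's conjecture.

Our main result removes the proviso and applies to any monodromy operator. We say that a classical point $x$ of Iwahori level is \emph{good} if its Galois representation is absolutely irreducible and its refinements are regular and non-critical (Definition \ref{defn:good}). Following \cite{Xie}, an index $(\fp,s)$ is \emph{marked} if the monodromy operator $N_\fp$ sends some Frobenius eigenline, say the $t$-th, onto the $s$-th. We then say that it \emph{covers} $(\fp,s),\dots,(\fp,t-1)$. The number of marked indices is
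$$r(x)=\sum_{\fp\mid p}\mathrm{rank}\,N_\fp .$$

\begin{thm}\label{thm:main}
Let $Z$ be an irreducible component of $X$ containing a good point $x$. Then the generic rank of $\mathbf{L}$ on $Z$ is at least $r(x)$. If the marked indices do not cover all of $\CJ$, it is at least $r(x)+1$.
\end{thm}

\begin{cor}\label{cor:st}
Let $x$ be a good point such that, for all $(\fp,i)\in\CJ$ with at most one exception, $N_\fp$ sends the $(i+1)$-th Frobenius eigenline onto the $i$-th. Then the adjoint $\CL$-invariant is generically non-zero on every irreducible component through $x$. This applies to every non-critical classical point at which each $N_\fp$ has rank $n-1$.
\end{cor}

There is no condition on the slope, on the ramification of $p$, or on the singularities of $X$ at $x$. For ordinary components the required point can be found from the residual representation alone. Write $\omega$ for the mod $p$ cyclotomic character.

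\begin{thm}\label{thm:hida}
Let $Z$ be an ordinary irreducible component of $X$ lying over the connected component of the trivial weight. Suppose that its residual representation $\bar\rho$ is absolutely irreducible, and that for each $\fp$ the characters $\bar\delta_{\fp,1},\dots,\bar\delta_{\fp,n}$ are distinct. Suppose that, for all $(\fp,i)\in\CJ$ with at most one exception, $\bar\delta_{\fp,i}/\bar\delta_{\fp,i+1}=\omega$ and the extension of $\bar\delta_{\fp,i+1}$ by $\bar\delta_{\fp,i}$ occurring in $\bar\rho$ is non-split. Then the adjoint $\CL$-invariant is generically non-zero on $Z$.
\end{thm}

For example, for $\mathrm{U}(3)$ over $\BQ$ one such extension suffices.

These results fall short of Greenberg's conjecture in two ways. They do not prove non-vanishing at any prescribed point, and they give no information about a component all of whose classical points have zero monodromy.

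The proof replaces the first order identity of Theorem \ref{thm:xie} by an exact one. If $N_\fp$ links the $t$-th eigenline to the $s$-th, then $\delta_{\fp,s}/\delta_{\fp,t}$ is constant on the locus where the weight gaps between $s$ and $t$ are frozen. It becomes non-constant once one of these gaps is released, by the archimedean argument recalled above. Freezing the gaps one by one, we obtain a flag of subvarieties along which the ratios become constant at different steps. This forces their differentials to be independent, whatever their orders of vanishing at $x$.

Section \ref{sec:eig} collects the known facts on eigenvarieties that we need. The constancy is proved in Section \ref{sec:marked} and the non-constancy in Section \ref{sec:nonconst}. Section \ref{sec:aux} contains a lemma on differentials. Theorems \ref{thm:main} and \ref{thm:hida} are proved in Sections \ref{sec:main} and \ref{sec:hida}.

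\section*{Notations}

Let $F$ be a CM field with maximal totally real subfield $F^+$. Let $G$ be a unitary group for $F/F^+$ in $n\ge2$ variables that is compact at infinity. We assume that every place $\fp\mid p$ of $F^+$ splits in $F$ and that $G(F^+_\fp)\cong\GL_n(F^+_\fp)$. We choose a place of $F$ above $\fp$ and write $K_\fp$ for the completion. We fix a large enough finite extension $E$ of $\BQ_p$, with ring of integers $\CO$, and an isomorphism $\iota:\overline{\BQ}_p\cong\BC$.

When one place is under discussion we drop $\fp$ from the notation. Then $d$, $e$, $f$ are the degree, ramification index and residue degree of $K$ over $\BQ_p$, $q=p^f$, and $\tau$ runs over the embeddings $K\hookrightarrow E$. Let $\unr(\alpha)$ be the unramified character of $K^\times$ sending uniformizers to $\alpha$. Let $\CR(\delta)$ be the rank one $(\varphi,\Gamma_K)$-module attached to a character $\delta$ of $K^\times$. The cyclotomic character $\chi_\cyc$ has Hodge-Tate weight $-1$. Thus, if
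\begin{equation}\label{eq:char}
\delta=\unr(\alpha)\prod_\tau\tau^{-h_\tau},\qquad h_\tau\in\BZ,
\end{equation}
then $\CR(\delta)$ is crystalline, $\varphi^f$ acts on its filtered module by $\alpha$, and the filtration at $\tau$ jumps at $h_\tau$.

\section{Eigenvarieties and triangulations}\label{sec:eig}

\subsection{The eigenvariety}

Fix a tame level. Let $\CT$ and $\CW$ be the rigid spaces of continuous characters of $\prod_\fp(K_\fp^\times)^n$ and $\prod_\fp(\fo_{K_\fp}^\times)^n$. The eigenvariety $X$ is a reduced closed subspace of $\mathfrak{X}\times\CT$, where $\mathfrak{X}$ is a rigid space of $n$-dimensional pseudocharacters of $G_F$. So a point $y$ consists of a semisimple representation $\rho_y$ and characters $\delta_{\fp,i,y}$, which we normalize to be triangulation parameters. Let $\kappa:X\to\CW$ be the weight map.

A point has \emph{algebraic weight} if each $\delta_{i,y}$ has the form (\ref{eq:char}), with data $\alpha_i(y)$ and $h_{i,\tau}(y)$. The weight is \emph{dominant} if $h_{1,\tau}<\dots<h_{n,\tau}$ for all $\fp$ and $\tau$, and \emph{trivial} if $h_{i,\tau}=i-1$. By a \emph{classical point} we mean a point coming from an automorphic representation of $G$ with Iwahori-fixed vectors at all $\fp\mid p$. We use the following standard properties; see \cite{Che}, \cite[Chapter 7]{BC} and \cite{BHS}.

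\begin{enumerate}
\item[(E1)] $X$ is equidimensional of dimension $\dim\CW=n[F^+:\BQ]$. Every point $x$ has a basis of affinoid neighborhoods, each finite over a closed polydisc centered at $\kappa(x)$.

\item[(E2)] A classical point $y$ has dominant algebraic weight. The representation $\rho_y|_{G_K}$ is semistable, with Hodge-Tate weights $h_{i,\tau}(y)$ and $\varphi^f$-eigenvalues $\alpha_i(y)$. There is a constant $C$, independent of $y$, such that
$$C^{-1}\le|\iota\,\alpha_i(y)|\le C .$$

\item[(E3)] Suppose that $y$ has dominant algebraic weight and is not classical. Then there are $(\fp,i)\in\CJ$ and $\tau$ with the following property. Put $m=h_{i+1,\tau}(y)-h_{i,\tau}(y)$. Replacing $(\delta_{i,y},\delta_{i+1,y})$ by $(\delta_{i,y}\tau^{-m},\delta_{i+1,y}\tau^{m})$, and keeping $\rho_y$ and the other characters, gives a point of $X$.

\item[(E4)] For every point $y$, every $\fp$ and every $i$ there is a non-zero morphism
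$$\CR(\delta_{1,y}\cdots\delta_{i,y})\longrightarrow\textstyle\bigwedge^i\BD_\rig(\rho_y|_{G_K}).$$
Since the target is \'etale, $v_p\big((\delta_{1,y}\cdots\delta_{i,y})(p)\big)\ge0$.
\end{enumerate}

The bound in (E2) only uses unitarity. Up to a fixed power of $q$, the number $\iota\,\alpha_i(y)$ is an eigenvalue of a fixed invertible element of the Iwahori-Hecke algebra on a unitary representation. Property (E3) is the first step of the locally analytic BGG resolution \cite{Jones}; see \cite{Breuil} for general $K$. Property (E4) holds at the Zariski dense set of classical points of small slope, and it is a closed condition by the finiteness and base change theorems of \cite{KPX}.

\subsection{Good points}

Let $x$ be classical and put $D=\BD_\st(\rho_x|_{G_K})$. Suppose that the $\alpha_i=\alpha_i(x)$ are distinct. Then $D$ is the direct sum of the eigenspaces $D_1,\dots,D_n$ of $\varphi^f$. Each has rank one over $K_0\otimes E$, where $K_0$ is the maximal unramified subfield of $K$. Put $\CF_i=D_1\oplus\dots\oplus D_i$.

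\begin{defn}\label{defn:good}
A classical point $x$ is \emph{good} if $\rho_x$ is absolutely irreducible and the following hold at every $\fp\mid p$.

$\bullet$ (Regularity.) The $\alpha_i$ are distinct, and $\alpha_1\cdots\alpha_i$ is a simple eigenvalue of $\varphi^f$ on $\bigwedge^iD$ for every $i$.

$\bullet$ (Non-criticality.) Each $\CF_i$ is stable by $N$, and the induced filtration on $\CF_i$ jumps at $h_{1,\tau},\dots,h_{i,\tau}$ for every $\tau$.
\end{defn}

At a good point the refinement $\CF_\bullet$ corresponds to a triangulation of $\BD_\rig(\rho_x|_{G_K})$ with parameters $\delta_{1,x},\dots,\delta_{n,x}$. Since $N\varphi^f=q\varphi^fN$, either $ND_t=0$, or $ND_t=D_s$ for a unique $s$. In the second case $s<t$ and $\alpha_t=q\alpha_s$. Then $s$ is marked, and $t=t(s)$ is determined by $s$. We put
$$I_{\fp,s}=\{(\fp,s),\dots,(\fp,t-1)\}\subset\CJ .$$

\begin{prop}[{\cite[Corollary 6.3.10]{KPX}}]\label{prop:kpx}
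Let $x$ be good and fix $\fp$. There are an affinoid neighborhood $U$ of $x$, a family $\rho_U$ of representations of $G_F$ on $U$ interpolating the $\rho_y$, and a proper surjective map $\pi:U'\to U$ such that $\pi^*\BD_\rig(\rho_U|_{G_K})$ has, locally on $U'$, a triangulation with parameters $\pi^*\delta_1,\dots,\pi^*\delta_n$.
\end{prop}

\begin{proof}
As $\rho_x$ is absolutely irreducible, the pseudocharacter comes from a family of representations near $x$. At $x$ the triangulation is strict in the sense of \cite{KPX}, because the $\alpha_i$ are distinct. The same holds at the classical points whose weight gaps are large compared with the slopes, and these are Zariski dense in $U$.

The cited result gives a proper birational map $\pi$ and a filtration that is a triangulation with the required parameters outside a Zariski closed set. This closed set does not meet the fibers of $\pi$ above the points just listed. Its image is closed and misses $x$, so it disappears when $U$ is shrunk.
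\end{proof}

\subsection{Coordinates on weight space}\label{ss:coord}

Fix a good point $x$. The Hodge-Tate-Sen weights $h_{\fp,i,\tau}$ are analytic functions on $\CW$. The differences $w_{\fp,i,\tau}=h_{\fp,i,\tau}-h_{\fp,i,\tau}(x)$ are local coordinates at $\kappa(x)$. Choose one embedding $\tau_\fp$ for each $\fp$ and put
$$k_{\fp,i}=w_{\fp,i+1,\tau_\fp}-w_{\fp,i,\tau_\fp}\qquad((\fp,i)\in\CJ).$$
Let $z_1,\dots,z_c$ be the list of the functions
$$w_{\fp,1,\tau}\quad(\text{all }\tau),\qquad w_{\fp,i+1,\tau}-w_{\fp,i,\tau}-k_{\fp,i}\quad((\fp,i)\in\CJ,\ \tau\ne\tau_\fp).$$
Then $(z,k)$ is a coordinate system on any small polydisc $B$ centered at $\kappa(x)$, and $\partial_j=\partial/\partial k_j$. For $J\subset\CJ$ put
$$B_J=\{z_1=\dots=z_c=0,\ \ k_j=0\text{ for }j\in J\}\subset B .$$
If $(\fp,i)\in J$, the restriction of $\delta_{\fp,i}/\delta_{\fp,i+1}$ to $\fo_{K_\fp}^\times$ is constant on $B_J$.

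\section{Marked indices in families}\label{sec:marked}

\begin{lem}\label{lem:artin}
Let $A$ be a finite local $E$-algebra with maximal ideal $\fm$ and residue field $E$. Let $M$ be a $(\varphi,\Gamma_K)$-module over $A$ with a triangulation with parameters $\delta_1,\dots,\delta_m$. Assume that
\begin{enumerate}
\item $\bar M=M/\fm M$ is semistable, and $\bar\delta_i=\unr(\bar\alpha_i)\prod_\tau\tau^{-h_{i,\tau}}$ with the $\bar\alpha_i$ distinct and $h_{1,\tau}<\dots<h_{m,\tau}$ for all $\tau$;
\item $N$ maps the $\bar\alpha_m$-eigenspace of $\BD_\st(\bar M)$ onto the $\bar\alpha_1$-eigenspace;
\item $\delta_i/\delta_{i+1}$ and $\bar\delta_i/\bar\delta_{i+1}$ agree on $\fo_K^\times$ for $1\le i<m$.
\end{enumerate}
Then $\delta_1/\delta_m=\bar\delta_1/\bar\delta_m$ on $K^\times$.
\end{lem}

\begin{proof}
Twisting by $\bar\delta_1/\delta_1$, we may assume that $\delta_1=\bar\delta_1$. By (3) we then have $\delta_i=\unr(\alpha_i)\prod_\tau\tau^{-h_{i,\tau}}$ with $\alpha_i\in A^\times$ lifting $\bar\alpha_i$. So the graded pieces of $M$ are crystalline.

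We show by induction on $i$ that the $i$-th step $M_i$ of the triangulation is de Rham. Suppose that $M_{i-1}$ is. Then $M_{i-1}(\delta_i^{-1})$ is de Rham, and its Hodge-Tate weights are negative by (1). The $\BB^+_\dR$-component of its $B$-pair \cite{Ber08} is therefore a direct sum of modules $t^j\BB_\dR^+$ with $j\ge1$, and these have trivial $H^1(G_K,-)$. So the extension $M_i(\delta_i^{-1})$ splits on $\BB^+_\dR$-components, and $M_i$ is de Rham.

By the monodromy theorem \cite{Ber02,Ber08}, $M$ is potentially semistable. Inertia acts on $\BD_{\mathrm{pst}}(M)$ through a finite group and acts trivially on the graded pieces. Hence it acts trivially, and $M$ is semistable.

The functor $\BD_\st$ is exact on semistable objects. So $\BD_\st(M)$ is free over $K_0\otimes A$ and reduces to $\BD_\st(\bar M)$. The operator $\varphi^f$ on it is triangular, with diagonal entries $\alpha_1,\dots,\alpha_m$. As these are distinct modulo $\fm$, there is a basis $v_1,\dots,v_m$ with $\varphi^fv_i=\alpha_iv_i$. Write $Nv_m=\sum_ic_iv_i$. From $N\varphi^f=q\varphi^fN$ we get
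$$(\alpha_m-q\alpha_1)\,c_1=0 .$$
The ring $K_0\otimes A$ is a product of copies of $A$. By (2), $c_1$ is non-zero modulo $\fm$, so one of its components is a unit. Hence $\alpha_1/\alpha_m=q^{-1}=\bar\alpha_1/\bar\alpha_m$.
\end{proof}

\begin{prop}\label{prop:const}
Let $x$ be good. For every small enough neighborhood $U$ of $x$ the following holds. If $(\fp,s)$ is marked, $t=t(s)$ and $I_{\fp,s}\subset J$, then $(\delta_{\fp,s}/\delta_{\fp,t})(p)$ takes the same value at all points of $U\cap\kappa^{-1}(B_J)$.
\end{prop}

\begin{proof}
It suffices to treat one marked index, with $J=I_{\fp,s}$. Take $\pi:U'\to U$ as in Proposition \ref{prop:kpx}. Let $Y'\subset U'$ be the scheme-theoretic inverse image of $B_J$, and put
$$b=(\delta_s/\delta_t)(p)-(\delta_{s,x}/\delta_{t,x})(p).$$

Let $x'\in\pi^{-1}(x)$ and let $A$ be an Artinian quotient of $\CO_{Y',x'}$. After enlarging $E$ we may assume that its residue field is $E$. The triangulation at $x'$ is the one given by $\CF_\bullet$, since the order of the distinct eigenvalues determines the refinement. Let $M$ be the subquotient of the triangulation over $A$ with parameters $\delta_s,\dots,\delta_t$. Then $\BD_\st(\bar M)=\CF_t/\CF_{s-1}$, so conditions (1) and (2) of Lemma \ref{lem:artin} hold. Condition (3) holds by the definition of $Y'$. Thus $b=0$ in $A$. By Krull's intersection theorem, $b=0$ in $\CO_{Y',x'}$.

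The support of the coherent sheaf $b\,\CO_{Y'}$ is therefore a closed subset of $U'$ disjoint from $\pi^{-1}(x)$. Since $\pi$ is proper, its image is a closed subset of $U$ that misses $x$. Shrink $U$ to avoid this image. Then $b$ vanishes on $Y'$, and the assertion follows because $\pi$ is surjective.
\end{proof}

\section{Non-constancy of Frobenius}\label{sec:nonconst}

Over $B_J$ some weight gaps stay bounded, so the small slope criterion need not supply classical points. We use non-criticality instead.

\begin{lem}\label{lem:comp}
Let $x$ be good, $(\fp,i)\in\CJ$, $\tau$ an embedding and $m\ge1$ an integer. Let $\theta\in\CT$ have components $\tau^{-m}$ and $\tau^m$ at $(\fp,i)$ and $(\fp,i+1)$, and trivial components elsewhere. Then the translate $x\theta\in\mathfrak{X}\times\CT$ is not in $X$.
\end{lem}

\begin{proof}
Otherwise (E4) gives a non-zero morphism
$$\CR(\delta_{1,x}\cdots\delta_{i,x}\tau^{-m})\longrightarrow\textstyle\bigwedge^i\BD_\rig(\rho_x|_{G_K}).$$
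It is injective, because its source has rank one. Applying $\BD_\st$, we obtain a rank one submodule of $\bigwedge^iD$ on which $\varphi^f$ acts by $\alpha_1\cdots\alpha_i$. Its $\tau$-component lies in step $h_{1,\tau}+\dots+h_{i,\tau}+m$ of the Hodge filtration. By regularity this submodule is $\bigwedge^i\CF_i$. By non-criticality the filtration on $\bigwedge^i\CF_i$ jumps at $h_{1,\tau}+\dots+h_{i,\tau}$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:nonconst}
Let $x$ be good and let $U$ be an affinoid neighborhood of $x$, finite over $B$. Let $Y\subset U\cap\kappa^{-1}(B_J)$ be an irreducible closed subspace containing $x$, with $\dim Y=\dim B_J$. Let $s<t$, and suppose that $(\fp,i)\notin J$ for some $i$ with $s\le i<t$. Then $(\delta_{\fp,s}/\delta_{\fp,t})(p)$ is not constant on $Y$.
\end{prop}

\begin{proof}
By (E1) choose a basis of neighborhoods $U_1\supset U_2\supset\cdots$ of $x$ in $U$, with $U_l$ finite over a polydisc $B^{(l)}$. The space $Y\cap U_l$ contains $x$ and has pure dimension $\dim B_J$. It is finite over the irreducible space $B_J\cap B^{(l)}$, so it maps onto this space.

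For a sufficiently divisible integer $M_l\ge l$, the point of $B_J$ with $k_j=M_l$ for all $j\notin J$ is a dominant algebraic weight in $B^{(l)}$. Choose $y_l\in Y\cap U_l$ above it.

We claim that $y_l$ is classical for all large $l$. If not, then after passing to a subsequence (E3) applies to every $y_l$, with the same index $(\fq,u)$ and the same $\tau$. Let $m_l=h_{\fq,u+1,\tau}(y_l)-h_{\fq,u,\tau}(y_l)$. There are two cases.

Suppose that $(\fq,u)\notin J$. Then $m_l\to\infty$. The inequality in (E4), applied to the point produced by (E3), gives
$$m_l\le v_p\big((\delta_{\fq,1,y_l}\cdots\delta_{\fq,u,y_l})(p)\big).$$
The right side is bounded, since it is the valuation of a unit on the affinoid $U$. This is impossible.

Suppose that $(\fq,u)\in J$. Then $m_l$ does not depend on $l$. So $y_l\theta\in X$ for a fixed $\theta$ as in Lemma \ref{lem:comp}. The set of $y\in U$ with $y\theta\in X$ is Zariski closed and meets every neighborhood of $x$. It therefore contains $x$, contrary to Lemma \ref{lem:comp}. The claim is proved.

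Finally, by (\ref{eq:char}),
$$(\delta_{s,y_l}/\delta_{t,y_l})(p)=\Big(\frac{\alpha_s(y_l)}{\alpha_t(y_l)}\Big)^{e}\;p^{\sum_\tau(h_{t,\tau}(y_l)-h_{s,\tau}(y_l))}.$$
By hypothesis the exponent of $p$ is at least $M_l$. So by (E2) the complex absolute value of this number tends to infinity with $l$.
\end{proof}

\section{An auxiliary lemma}\label{sec:aux}

Let $Y$ be a reduced irreducible affinoid over $E$. We call functions $g_1,\dots,g_r$ \emph{independent on $Y$} if $\mathrm{d}g_1\wedge\dots\wedge\mathrm{d}g_r$ is not identically zero on the smooth locus of $Y$. The empty list is independent.

\begin{lem}\label{lem:flag}
Let $Y_0\supset Y_1\supset\dots\supset Y_l$ be reduced irreducible affinoids, each closed of codimension one in the preceding one. Let $S\subset\{1,\dots,l\}$. For $i\in S$ let $b_i\in\CO(Y_0)$ vanish identically on $Y_i$ but not on $Y_{i-1}$. Then the $b_i$, $i\in S$, are independent on $Y_0$.
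\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being empty. Let $\Omega$ be the exterior product of the $\mathrm{d}b_i$ for $i\in S$, $i\ge2$. By induction $\Omega$ restricts to a non-zero form on the smooth locus of $Y_1$. Put $b=b_1$ if $1\in S$. Otherwise let $b$ be any non-zero function on $Y_0$ vanishing on $Y_1$. In both cases it suffices to show that $\mathrm{d}b\wedge\Omega\ne0$.

Let $\tilde Y_0\to Y_0$ be the normalization, which is finite. Choose a prime divisor $\Delta\subset\tilde Y_0$ mapping onto $Y_1$. At a general point of $\Delta$ both $\tilde Y_0$ and $\Delta$ are smooth. There $\Delta\to Y_1$ is also \'etale, because the characteristic is zero. Hence $\Omega$ restricts to a non-zero form on $\Delta$.

Near such a point write $b=u^mv$, where $u$ is an equation of $\Delta$, $m\ge1$ and $v$ is a unit. Then
$$\mathrm{d}b\wedge\Omega=u^{m-1}\,(mv\,\mathrm{d}u+u\,\mathrm{d}v)\wedge\Omega .$$
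At the points of $\Delta$ the form multiplying $u^{m-1}$ equals $mv\,\mathrm{d}u\wedge\Omega$. This is non-zero wherever $\Omega|_\Delta$ is non-zero.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Choose a neighborhood $U$ of $x$ that is finite over a polydisc $B$ and small enough for Proposition \ref{prop:const}. Let $Y_0$ be an irreducible component of $Z\cap U$ containing $x$.

Put $r=r(x)$. List the marked indices as $j_1,\dots,j_r$ so that those at a given place appear in decreasing order. Put $J_0=\emptyset$ and $J_m=I_{j_1}\cup\dots\cup I_{j_m}$. The set $I_{\fp,s}$ contains only indices $(\fp,i)$ with $i\ge s$. Therefore
\begin{equation}\label{eq:new}
j_m\in J_m\setminus J_{m-1}\qquad(1\le m\le r).
\end{equation}
Define
$$A_m=\prod_{j\in I_{j_m}}a_j,\qquad b_m=A_m-A_m(x).$$
If $j_m=(\fp,s)$ and $t=t(s)$, then $A_m=(\delta_{\fp,s}/\delta_{\fp,t})(p)$.

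If $J_r=\CJ$, put $r'=r$. Otherwise put $r'=r+1$, choose $j_{r+1}\notin J_r$, and put
$$J_{r+1}=\CJ,\qquad A_{r+1}=a_{j_{r+1}},\qquad b_{r+1}=A_{r+1}-A_{r+1}(x).$$

Order the coordinates of \S\ref{ss:coord} as follows: first $z_1,\dots,z_c$, then the $k_j$ with $j\in J_1$, then those with $j\in J_2\setminus J_1$, and so on. Call them $u_1,\dots,u_l$, where $l=\dim\CW$. Inductively, let $Y_i$ be a reduced irreducible component through $x$ of the zero locus of $u_i$ in $Y_{i-1}$. By Krull's principal ideal theorem, $\dim Y_i\ge l-i$. Since $Y_i$ is finite over $\{u_1=\dots=u_i=0\}$, equality holds. So we have a flag as in Lemma \ref{lem:flag}, ending at $Y_l=\{x\}$.

Put $Y^{(m)}=Y_{c+|J_m|}$. It lies over $B_{J_m}$ and has the same dimension. We now locate the step of the flag at which each of our functions becomes zero.

$\bullet$ The function $z_i$ vanishes on $Y_i$. It does not vanish on $Y_{i-1}$, since the dimension drops.

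$\bullet$ The function $b_m$ vanishes on $Y^{(m)}$. For $m\le r$ this is Proposition \ref{prop:const}. For $m=r+1$ it holds because $Y^{(r+1)}=\{x\}$.

$\bullet$ The function $b_m$ does not vanish on $Y^{(m-1)}$. This is Proposition \ref{prop:nonconst}, which applies because $j_m\notin J_{m-1}$, by (\ref{eq:new}) or by the choice of $j_{r+1}$.

So $z_1,\dots,z_c,b_1,\dots,b_{r'}$ become zero at distinct steps. By Lemma \ref{lem:flag},
\begin{equation}\label{eq:wedge}
\mathrm{d}z_1\wedge\dots\wedge\mathrm{d}z_c\wedge\frac{\mathrm{d}A_1}{A_1}\wedge\dots\wedge\frac{\mathrm{d}A_{r'}}{A_{r'}}\ne0
\end{equation}
on $Y_0$. On the dense open subset of $Y_0$ where $\kappa$ is \'etale, the $\mathrm{d}z_i$ and $\mathrm{d}k_j$ form a basis of the differentials. There (\ref{eq:wedge}) says that the $r'$ vectors $(\partial_jA_m/A_m)_{j\in\CJ}$ are generically linearly independent. Each of them is a sum of rows of the matrix (\ref{eq:jac}). Hence $\mathbf{L}$ has rank at least $r'$ at some point of $Z$, and so generically on $Z$. \qed

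\medskip
\noindent{\it Proof of Corollary \ref{cor:st}.}
If every index is marked, then $r(x)=|\CJ|$. Otherwise $r(x)=|\CJ|-1$ and each marked index covers only itself, so the remaining index is not covered. In both cases Theorem \ref{thm:main} gives rank $|\CJ|$.

For the last assertion, suppose that $x$ is non-critical and each $N_\fp$ has rank $n-1$. Then $\rho_x|_{G_K}$ is indecomposable over $\overline{\BQ}_p$, so the semisimple representation $\rho_x$ is absolutely irreducible. Also $\alpha_i=q^{i-1}\alpha_1$ and $ND_{i+1}=D_i$. Thus regularity holds and $x$ is good. \qed

\section{The proof of Theorem \ref{thm:hida}}\label{sec:hida}

The next lemma is a mod $p$ form of the cup product computation of Greenberg and Stevens \cite{GS}. It shows that making a character equal to $\chi_\cyc$ costs $d$ equations instead of $d+1$.

\begin{lem}\label{lem:gen}
Let $R$ be a complete Noetherian local $\CO$-algebra with maximal ideal $\fm$ and finite residue field $\mathbf{k}$. Assume that $\omega\ne1$ on $G_K$. Let $\eta:G_K\to R^\times$ be a continuous character lifting $\omega$, and suppose that some class in $H^1(G_K,R(\eta))$ has non-zero image in $H^1(G_K,\mathbf{k}(1))$. Then the ideal $\mathfrak{a}$ generated by the values of $\eta\chi_\cyc^{-1}-1$ can be generated by $d=[K:\BQ_p]$ elements.
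\end{lem}

\begin{proof}
Put $\psi=\eta\chi_\cyc^{-1}$. Since $\mathfrak{a}\subset\fm$, the map $g\mapsto\psi(g)-1$ is a homomorphism $\epsilon:G_K\to\mathfrak{a}/\fm\mathfrak{a}$, and its image spans the target. By Nakayama's lemma we must show that $\dim_{\mathbf{k}}\mathfrak{a}/\fm\mathfrak{a}\le d$. By the Artin-Rees lemma, $\mathfrak{a}/\fm\mathfrak{a}$ embeds in $R/(\fm\mathfrak{a}+\fm^M)$ for large $M$. So we may assume that $R$ is finite and $\fm\mathfrak{a}=0$.

Let $c$ be a cocycle representing the given class and $\bar c$ its reduction modulo $\fm$. Then
$$c(gh)-c(g)-\chi_\cyc(g)c(h)=\epsilon(g)\,\omega(g)\,\bar c(h).$$
So $c$ defines a class in $H^1(G_K,(R/\mathfrak{a})(1))$, whose image under the connecting map to $H^2(G_K,\mathfrak{a}(1))$ is $\pm\,\epsilon\cup\bar c$. For finite $p$-groups $P$ with trivial action, local duality gives a functorial isomorphism $H^2(G_K,P(1))\cong P$. Hence $H^2(G_K,\mathfrak{a}(1))\to H^2(G_K,R(1))$ is injective, and the connecting map is zero. Thus $\epsilon\cup\bar c=0$.

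It follows that $\lambda\mapsto\lambda\circ\epsilon$ embeds the dual of $\mathfrak{a}$ into the orthogonal complement of $[\bar c]$ in $\Hom(G_K,\mathbf{k})$. Since $\omega\ne1$, the space $\Hom(G_K,\mathbf{k})$ has dimension $d+1$. The Tate pairing is perfect and $[\bar c]\ne0$, so the complement has dimension $d$.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm:hida}.}
Put $l=n[F^+:\BQ]$. The component of $\CW$ containing the trivial weight is the generic fiber of a power series ring $\Lambda$ over $\CO$ in $l$ variables. By Hida theory \cite{Ger}, $Z$ is the generic fiber of a complete local domain $\BI$ that is finite and faithful over $\Lambda$. Its points of dominant algebraic weight are classical and ordinary. As $\bar\rho$ is absolutely irreducible, there is a representation $\rho:G_F\to\GL_n(\BI)$ interpolating the $\rho_y$. We regard the $\delta_{\fp,i}$ as characters of $G_{K_\fp}$ with values in $\BI^\times$.

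For each $\fp$, the representation $\rho|_{G_K}$ has a full flag of direct summands with graded characters $\delta_1,\dots,\delta_n$. Indeed, such flags form a projective $\BI$-scheme. Its image contains the classical points, which are Zariski dense. Its closed fiber is one reduced point, because the $\bar\delta_i$ are distinct. So the scheme is finite over $\BI$, and by Nakayama's lemma it is a closed subscheme of $\mathrm{Spec}\,\BI$. Since $\BI$ is a domain, it is all of $\mathrm{Spec}\,\BI$.

Put $\eta_{\fp,i}=\delta_{\fp,i}/\delta_{\fp,i+1}$. Let $J\subset\CJ$ be the set of indices satisfying the hypothesis of the theorem, so that $|\CJ\setminus J|\le1$. Let $\mathfrak{b}\subset\BI$ be the ideal imposing the following conditions:
\begin{enumerate}
\item $\eta_j=\chi_\cyc$ for $j\in J$;
\item the characters $\delta_{\fp,1}$, and $\eta_j$ for $j\notin J$, have the same restriction to units as at the trivial weight.
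\end{enumerate}
By Lemma \ref{lem:gen}, each character in (1) at the place $\fp$ requires $[K_\fp:\BQ_p]$ equations. So does each character in (2), because its restriction to the torsion of $\fo_{K_\fp}^\times$ is already fixed. There are $n$ characters at each place. Hence $\mathfrak{b}$ is generated by $l$ elements of the maximal ideal. Since $\dim\BI=l+1$, we get
$$\dim\BI/\mathfrak{b}\ge1 .$$

Conditions (1) and (2) force the weight to be trivial, so $\BI/\mathfrak{b}$ is finite over $\CO$. It therefore has a point $x$ of characteristic zero. This is a classical ordinary point of $Z$, and $\rho_x$ is absolutely irreducible. The ordinary flag shows that $x$ is non-critical. We have $v_p(\alpha_i)=(i-1)f$, so $x$ is regular. Thus $x$ is good.

Let $(\fp,i)\in J$. Then $\alpha_{i+1}=q\alpha_i$, and we claim that $ND_{i+1}=D_i$. Since $\rho_x$ is irreducible, it comes from a cuspidal representation of $\GL_n$ over $F$. By \cite{Car} its Weil-Deligne representation at $\fp$ is pure, say of weight $w$. Suppose that $ND_{i+1}=0$. Then $D_{i+1}$ lies in the kernel of $N$, so $\alpha_{i+1}$ has weight at most $w$. Also $D_i$ is not in the image of $N$, so $\alpha_i$ has weight at least $w$. This contradicts $\alpha_{i+1}=q\alpha_i$, and the claim follows.

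So $x$ satisfies the hypothesis of Corollary \ref{cor:st}, which gives the theorem. \qed

\end{document}
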